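# Temporal fair division from greedy piles: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items arrive in a known order, and one allocation must be fair after every arrival. Chen (2026) proved three theorems in this model. For goods, PROP1, $1/n$-MMS and $1/(n-1)$-EF1 can be maintained simultaneously. For chores, PROP1 and $(2-1/n)$-MMS can be maintained simultaneously. For chores and $n\ge3$ agents, no finite approximation of EF1 can be guaranteed.

We give short, self-contained proofs of all three. Each positive theorem follows from a single induction on the number of items, stated for every order of the agents. The negative theorem follows from one instance with $3n$ chores, with no reduction to three agents. Our induction for chores also shows that PROP1 can be maintained for arbitrary mixtures of goods and chores, which answers a question of Chen.

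## 1. Introduction

### The model

There are $n\ge2$ agents and items $g_1,\dots,g_m$, all known in advance. Let $G_t=\{g_1,\dots,g_t\}$. An *allocation* of a set $G$ is a partition $(A_1,\dots,A_n)$ of $G$ into possibly empty bundles. Its *prefix* at time $t$ consists of the bundles $A_i(t)=A_i\cap G_t$. A maximum over an empty set of items is $0$.

For **goods**, agent $i$ has an additive valuation $v_i\ge0$. An allocation of $G$ is

- *PROP1* if $v_i(A_i)+\max_{g\in G\setminus A_i}v_i(g)\ge v_i(G)/n$ for all $i$;
- *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\max_P\min_j v_i(P_j)$ for all $i$, where $P$ ranges over the allocations of $G$;
- *$\alpha$-EF1* if $v_i(A_i)\ge\alpha\big(v_i(A_j)-\max_{g\in A_j}v_i(g)\big)$ for all $i\ne j$.

For **chores**, agent $i$ has an additive cost function $c_i\ge0$. An allocation of $G$ is

- *PROP1* if $c_i(A_i)-\max_{g\in A_i}c_i(g)\le c_i(G)/n$ for all $i$;
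- *$\beta$-MMS* if $c_i(A_i)\le\beta\min_P\max_j c_i(P_j)$ for all $i$;
- *$\beta$-EF1* if $c_i(A_i)-\max_{g\in A_i}c_i(g)\le\beta\,c_i(A_j)$ for all $i\ne j$.

The temporal notions TPROP1, TMMS and TEF1 require the property of every prefix, viewed as an allocation of $G_t$.

### Known results

TEF1 allocations exist for two agents, by He et al. [6] for goods and by Elkind et al. [5] for chores. For goods and three or more agents they need not exist [6]. Answering questions from [5], Chen [3, Theorems 3.4, 4.3 and 5.1] proved the following.

**Theorem 1 (goods).** *An allocation that is simultaneously TPROP1, $1/n$-TMMS and $1/(n-1)$-TEF1 always exists and can be computed in polynomial time.*

**Theorem 2 (chores).** *An allocation that is simultaneously TPROP1 and $(2-1/n)$-TMMS always exists and can be computed in polynomial time.*

**Theorem 3 (chores).** *For every $n\ge3$ and $\beta\ge1$, some instance with positive integer costs has no $\beta$-TEF1 allocation.*

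To our knowledge, Chen's are the only earlier proofs of Theorems 1 and 2. Theorem 3 was also proved by Teh [8]. Both of its proofs analyze a nine-chore instance for three agents and then lift it to $n$ agents, using $n-3$ extra chores and many nine-chore blocks. Chen uses $n-3+9\binom n3$ chores in total, and Teh uses $n+O(\log n)$.

### What is new

We give simpler proofs of Theorems 1–3 at full strength. They rely on no outside result.

**Goods (Section 2).** Chen's proof uses a budget process with active sets, charges and evictions. It needs an accounting identity, an induction on representatives, a second induction for a dominance property, and a separate treatment of short prefixes. Each of the three guarantees then has its own charging argument.

We keep Chen's backward selection of representatives, but rank the goods by a *height* that never changes with time. The representatives become the picks of a one-round draft, so dominance holds by definition. One induction proves one inequality, from which all three guarantees are immediate. (In Chen's terms, the height of an active good corresponds to its residual budget plus the cumulative charge.)

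**Chores (Section 3).** Chen builds intervals from a service process, bounds their depth, and proves a cost certificate for disjoint intervals. An extremal argument then shows that a backward greedy rule never gets stuck. We also work backwards, but with a different invariant: *the $j$-th agent pays at most the height of her $j$-th lowest pile*. There are no intervals, and the rule cannot get stuck because the last agent always qualifies.

**Impossibility (Section 4).** We keep the geometric costs, three-block layout and cycle argument of Chen's three-agent instance. Our first block works for every $n$, so the lifting step of [3, 8] disappears. The instance has $3n$ chores. This is never more than Chen's count, although Teh's is smaller for large $n$.

The invariant for chores also gives a new result, which answers the open problem at the end of [3].

**Theorem 4 (mixed goods and chores).** *For additive utilities of arbitrary signs, a TPROP1 allocation always exists and can be computed in polynomial time.*

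As in [3], PROP1 here means that each agent reaches $1/n$ of her utility for the arrived items after at most one correction. She may add one arrived item that she does not own, or remove one that she owns.

### Greedy piles

Theorems 1 and 2 use Graham's list scheduling [7], run separately for each agent. Agent $i$ stacks the items, in arrival order, on $n$ imaginary **piles**. The *height* of a pile is its total value, or cost, to her. She puts each item on a currently lowest pile. The piles depend only on her own values or costs, and not on the allocation.

## 2. Goods: proof of Theorem 1

Add $n$ dummy goods, worthless to everyone, to $G_0$ and hence to every $G_t$. They affect none of the fairness conditions. Each agent starts with one dummy at the bottom of each of her piles.

Call an allocation of $G$ **balanced** if there are goods $r_1\in A_1,\dots,r_n\in A_n$ such that, for every agent $i$,

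$$
v_i(X_i)\le n\,v_i(A_i),\qquad\text{where } X_i=G\setminus\{r_j:j\ne i\}. \tag{1}
$$

This is an averaged form of EF1; compare the average-EFx of [2]. It implies all three guarantees.

- **PROP1.** The set $G\setminus X_i$ consists of $n-1$ goods outside $A_i$. Hence $v_i(G)\le n\,v_i(A_i)+(n-1)\max_{g\in G\setminus A_i}v_i(g)$.
- **$1/n$-MMS.** In any partition of $G$ into $n$ bundles, some bundle avoids those $n-1$ goods. It lies in $X_i$, so its value is at most $n\,v_i(A_i)$. (This is the standard argument for EF1; see [1].)
- **$1/(n-1)$-EF1.** For $j\ne i$, the sets $A_i$ and $A_j\setminus\{r_j\}$ are disjoint subsets of $X_i$. Hence $v_i(A_j\setminus\{r_j\})\le(n-1)\,v_i(A_i)$.

It remains to make every prefix balanced. Let $h_i(g)$, the *height* of $g$ for agent $i$, be her value for $g$ together with the goods below it in her pile.

Given an order of the agents, the **draft** of $G_t$ has one round. Each agent $i$ in turn picks an unpicked good $r_i\in G_t$ with the largest $h_i$. Ties go to the later good, with the dummies counted as earliest, in a fixed order.

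**Lemma 5.** *Fix $t$ and any order of the agents, and let $r_1,\dots,r_n$ be the picks in the draft of $G_t$. There is an allocation of $G_t$, all of whose prefixes are balanced, such that*

$$
r_i\in A_i\quad\text{and}\quad v_i(A_i)\ge h_i(r_i)\qquad\text{for all } i. \tag{2}
$$

*Proof.* We use induction on $t$. For $t=0$, give each agent her pick. Let $t\ge1$.

Suppose nobody picks $g_t$. Then the same order gives the same picks in $G_{t-1}$. Apply the induction hypothesis and give $g_t$ to anyone. Then (2) holds.

Suppose agent $k$ picks $g_t$. Move $k$ to the end of the order and draft $G_{t-1}$. The other agents pick as before: those who preceded $k$ did not choose $g_t$, and those who followed her could not. They take only $n-1$ goods, so the top good of one of $k$'s $n$ piles at time $t-1$ is still available. Her new pick $r'$ is therefore at least as high as her lowest pile, on which she puts $g_t$. That is,

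$$
h_k(r')+v_k(g_t)\ge h_k(g_t).
$$

Apply the induction hypothesis with the new order and give $g_t$ to $k$. Again (2) holds.

In both cases the earlier prefixes are balanced by induction, so it remains to check (1) at time $t$. Every good of $X_i$ was available when $i$ picked, so its height is at most $h_i(r_i)\le v_i(A_i)$. Within one of $i$'s piles, the goods of $X_i$ are together worth at most the height of the uppermost one. Summing over her $n$ piles gives (1). ∎

Taking $t=m$ proves existence. The induction unrolls into the following polynomial-time algorithm, which completes the proof of Theorem 1.

> Compute the heights and start with any order. For $t=m,\dots,1$, draft $G_t$. If some agent picks $g_t$, give it to her and move her to the end of the order. Otherwise give it to anyone.

## 3. Chores: proof of Theorem 2

From now on there are no dummies, and the piles start empty. Let

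$$
\ell_i^1(t)\le\dots\le\ell_i^n(t)
$$

be the heights of agent $i$'s piles at time $t$. An allocation of $G_t$ **fits** an order of the agents if, for every $j$, the agent $i$ in place $j$ has $c_i(A_i)\le\ell_i^j(t)$.

**Lemma 6.** *For every $t$ and every order of the agents, there is an allocation of $G_t$ that fits the order and satisfies*

$$
c_i(A_i(s-1))\le\ell_i^1(s-1)\qquad\text{whenever } g_s\in A_i. \tag{3}
$$

*Proof.* We use induction on $t$, the case $t=0$ being trivial. Name the agents so that the order is $1,\dots,n$.

Let $x_i$ be the new height of the pile on which $i$ puts $g_t$. Let $y_i^1\le\dots\le y_i^{n-1}$ be the heights of her other piles. The sorted list $\ell_i(t)$ is obtained by inserting $x_i$ into the list $y_i$.

Let $k$ be the first agent with $x_k\le\ell_k^k(t)$. She exists because agent $n$ qualifies. Then

$$
y_i^i=\ell_i^i(t)\ \text{ for } i<k,\qquad
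x_k\le\ell_k^k(t),\qquad
y_i^{i-1}\le\ell_i^i(t)\ \text{ for } i>k. \tag{4}
$$

The first relation holds because, for $i<k$, the number $x_i$ is inserted after place $i$. The last holds because an insertion shifts each entry by at most one place.

Move $k$ to the front of the order and apply the induction hypothesis to $G_{t-1}$. Since $g_t$ goes on a lowest pile, $\ell_i^{j+1}(t-1)=y_i^j$. Therefore:

- an agent $i<k$, now in place $i+1$, has cost at most $y_i^i$;
- agent $k$, now in place $1$, has cost at most $\ell_k^1(t-1)=x_k-c_k(g_t)$;
- an agent $i>k$, still in place $i$, has cost at most $y_i^{i-1}$.

Give $g_t$ to $k$. Then (3) holds for $s=t$, and by (4) the allocation fits the original order. ∎

Apply the lemma to $G_m$, and fix an agent $i$ and a time $t$. If $A_i(t)$ is empty, both guarantees are trivial. Otherwise let $g_s$ be its last chore. A lowest pile has at most the average height, so (3) gives

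$$
c_i(A_i(t))-c_i(g_s)\le\frac{c_i(G_{s-1})}{n}\le\frac{c_i(G_t)-c_i(g_s)}{n}.
$$

This implies PROP1. Agent $i$'s share $\mu=\min_P\max_jc_i(P_j)$ for $G_t$ is at least $c_i(G_t)/n$ and at least $c_i(g_s)$. Hence, as in Graham's analysis,

$$
c_i(A_i(t))\le\frac{c_i(G_t)}n+\Big(1-\frac1n\Big)c_i(g_s)\le\Big(2-\frac1n\Big)\mu .
$$

The induction is again a polynomial-time backward pass: for $t=m,\dots,1$, find $k$, give her $g_t$, and move her to the front. This proves Theorem 2. ∎

## 4. No approximate TEF1 for chores: proof of Theorem 3

The $3n$ chores arrive in three blocks:

$$
p_1,\dots,p_{n+1};\qquad q_1,\dots,q_n;\qquad z_1,\dots,z_{n-1}.
$$

Fix an integer $R>3n\beta$. A chore of *level* $\lambda$ for agent $i$ costs her $R^\lambda$. The levels are as follows; the column $p_4,\dots,p_n$ is absent when $n=3$.

| agent $i$ | $p_1$ | $p_2$ | $p_3$ | $p_4,\dots,p_n$ | $p_{n+1}$ | $q_i$ | $q_j$, $j\ne i$ | every $z_j$ |
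|---|---|---|---|---|---|---|---|---|
| $1$ | 0 | 1 | 2 | 2 | 2 | 4 | 5 | 6 |
| $2$ | 0 | 3 | 1 | 3 | 2 | 4 | 5 | 6 |
| $3,\dots,n$ | 1 | 1 | 0 | 1 | 1 | 4 | 5 | 6 |

Suppose an allocation is $\beta$-TEF1. At a given time, say that $i$ **envies** $j$ if $i$ holds a chore whose level, in her row, exceeds the level of every chore held by $j$.

**(a)** *Agent $i$ never holds two such chores for the same $j$.* Otherwise let $\lambda$ be the smaller of their levels. After removing any one chore she still pays at least $R^\lambda$, whereas $\beta\,c_i(A_j(t))\le3n\beta R^{\lambda-1}<R^\lambda$.

In every row, each block has higher levels than all earlier blocks. So (a) has two consequences.

**(b)** *No agent receives a second chore from a block until every agent has received one from it.*

**(c)** *If $i$ envies $j$ at the end of a block, then $i$ receives nothing from the next block until $j$ has received something from it.*

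**Each agent $i$ receives $q_i$.** By (b), everyone receives exactly one chore of the second block. Let $W$ be the set of agents $i$ who do not receive $q_i$. At the end of that block, each $i\in W$ envies the holder of $q_i$, who is another member of $W$. In particular, $|W|\ne1$.

By (c), no member of $W$ can be the first in $W$ to receive a chore of the third block. So none of them receives one. But by (b), $n-1$ different agents do. Hence $|W|\le1$, and $W$ is empty.

The chores $q_1,\dots,q_n$ arrive in this order. So (c) shows that *at the end of the first block, nobody envies a higher-numbered agent.*

**The first block makes this impossible.** At the end of the first block, by (b), each agent holds exactly one of $p_1,\dots,p_n$, and one agent $k$ also holds $p_{n+1}$. Agent $k$ holds her unique level-0 chore. Otherwise that chore would be another agent's whole bundle, contradicting (a).

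- If $k=1$, she holds $p_1,p_{n+1}$ and envies the holder of $p_2$.
- If $k=2$, she holds $p_1,p_{n+1}$ and envies the holder of $p_3$, who must therefore be agent 1. Then agent 1 envies the holder of $p_2$.
- If $k\ge3$, she holds $p_3,p_{n+1}$. Agent 1 must hold $p_1$, since otherwise she envies its holder. Then agent 2 holds a chore of level 3 and envies $k$.

In every case someone envies a higher-numbered agent, a contradiction. ∎

Appending chores preserves the impossibility. So Theorem 3 holds with any number $m\ge3n$ of chores, including the number $n-3+9\binom n3$ stated in [3].

## 5. Mixed goods and chores: proof of Theorem 4

This section is not needed for Theorems 1–3. We keep the language of costs, so $c_i$ is the negative of agent $i$'s utility and may have either sign.

Call $g$ a *chore* if $c_i(g)>0$ for all $i$, and a *good* otherwise. Put $w_i(g)=c_i(g)$ for a chore and $w_i(g)=\min\{c_i(g),0\}$ for a good. Agent $i$ now measures her piles by $w_i$, so heights may be negative. She puts each chore on a lowest pile and each good on a highest pile. This is the greedy rule used in [4] for agents whose valuations agree. Define $\ell_i^j(t)$ and "fits" as in Section 3, with bundles still measured by $c_i$.

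Given an allocation, let

$$
e_i(s)=\max\Big(\{0\}\cup\{c_i(g):g\in A_i(s)\}\cup\{-c_i(g):g\in G_s\setminus A_i(s)\}\Big).
$$

This is the most that agent $i$ can save by at most one correction at time $s$. It is nondecreasing in $s$.

**Lemma 7.** *For every $t$ and every order of the agents, there is an allocation of $G_t$ that fits the order and satisfies*

$$
c_i(A_i(s))-e_i(s)\le\ell_i^1(s)\qquad\text{for all } i\text{ and all } s\le t. \tag{5}
$$

*Proof.* We use induction on $t$, the case $t=0$ being trivial. Name the agents and define $x_i$, $y_i^j$ and $k$ as in Lemma 6. The relations (4) still hold, since they use only that one pile changes.

*Case 1: $g_t$ is a chore.* Move $k$ to the front, apply the induction hypothesis, and give $g_t$ to $k$. As in Lemma 6, the result fits the original order.

Here $\ell_i^1(t)\ge\ell_i^1(t-1)$ for all $i$, so (5) persists for $i\ne k$. It holds for $k$ because removing $g_t$ leaves her with cost at most $\ell_k^1(t-1)$.

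*Case 2: $g_t$ is a good.* Move $k$ to the end and apply the induction hypothesis. Now $\ell_i^j(t-1)=y_i^j$ for $j<n$. Therefore:

- an agent $i<k$ has cost at most $y_i^i$;
- agent $k$ has cost at most $\ell_k^n(t-1)=x_k-w_k(g_t)$;
- an agent $i>k$ has cost at most $y_i^{i-1}$.

Give $g_t$ to $k$ if $c_k(g_t)\le0$, and otherwise to any agent $i$ with $c_i(g_t)\le0$. Either way, $k$'s cost changes by exactly $w_k(g_t)$, and nobody's cost rises. By (4), the result fits the original order.

The recipient's cost falls by $|w_i(g_t)|$, where $i$ is the recipient, and her lowest height falls by at most that much. So (5) persists for her.

For any other agent $i$, we have $\ell_i^1(t)=\min\{\ell_i^1(t-1),x_i\}$. The left side of (5) at time $t$ is at most $\ell_i^1(t-1)$ by induction. Since $e_i(t)\ge-w_i(g_t)$, it is also at most

$$
c_i(A_i(t-1))+w_i(g_t)\le\ell_i^n(t-1)+w_i(g_t)=x_i .
$$

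The inequality holds because the allocation of $G_{t-1}$ fits an order. ∎

Since $\ell_i^1(s)\le w_i(G_s)/n\le c_i(G_s)/n$, inequality (5) gives PROP1 at every prefix. The recipient of $g_t$ and the new order do not depend on how earlier items are allocated. So the induction is once more a polynomial-time backward pass. This proves Theorem 4. ∎

## 6. Remarks

**Running time.** For $m\ge n$, our algorithms can be run with $O(mn\log n)$ arithmetic operations, matching the bounds in [3].

For goods, rank the goods as in the draft, and always stack on the lowest-ranked pile top, found with a heap. An agent's pile tops are then her $n$ highest-ranked goods, so her pick is always among them. A backward step restores one top per agent and changes at most one pick, which takes $O(n)$ time.

In Sections 3 and 5, the test $x_i\le\ell_i^j(t)$ says that fewer than $j$ of $i$'s piles are strictly lower than $x_i$. A balanced search tree computes this count in $O(\log n)$ time per agent and item. Each backward step then takes $O(n)$ time.

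**Optimality of the factors.** We add nothing here. The TMMS factor $1/n$ for goods is optimal [4]. Chen [3, Theorem 4.4] shows that $2-1/n$ is optimal for chores subject to TPROP1, by the following argument.

Take identical costs, with $n(n-1)K-1$ unit chores followed by one chore of cost $nK$. Before the last arrival, PROP1 allows each agent at most $(n-1)K$ unit chores, so each has at least $(n-1)K-1$. The recipient of the last chore therefore pays at least $(2n-1)K-1$, while her share is $nK$. Now let $K\to\infty$.
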